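# Finite and Infinite Particle Production Near a Chronology Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the number of scalar particles created during the formation of a chronology horizon is finite. For Sushkov's time machine, with an arbitrary smooth profile, any mass and any number of transverse dimensions, we prove that the spectrum is $1/(e^{2\pi|k|/\kappa}-1)$ up to a remainder that falls faster than every power of the momenta. Here $k$ is the momentum along the closed direction and $\kappa$ is the surface gravity. The total number is therefore finite exactly when the spacetime is two-dimensional or $\kappa=0$. In the massless two-dimensional case the in-vacuum produces no particles, and the spectra reported earlier come from truncating the wave equation. We then leave the model. The number is finite for a massless field on any two-dimensional cylinder that ends on a closed null curve. It is infinite at every non-degenerate compact Cauchy horizon of a vacuum spacetime of dimension at least three. The finiteness and divergence results hold in every Hadamard state.

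PACS numbers: 04.20.Gz, 04.62.+v

## 1. Introduction

Morris, Thorne and Yurtsever [1] showed how a wormhole could be turned into a time machine, and Hawking [2] conjectured that quantum effects always prevent this. Most later work has studied vacuum polarization. Kay, Radzikowski and Wald [3] proved that the two-point function is singular at the base points of a compactly generated Cauchy horizon. The stress tensor can nevertheless stay bounded on the approach to the horizon [4].

Sushkov [5] asked instead how many particles are created while the horizon forms. For a massless field in a two-dimensional model with one particular profile, he obtained $N_n=1/\sinh(\pi|k_n|/\gamma)$, where $\gamma$ is the rate at which the profile changes. Biswas, Misra and Chowdhury [6] treated the same model by the complex time WKB method and obtained $N_n=1/(e^{\pi|k_n|/\gamma}-1)$. Both papers concluded that the total number is finite. We know of no later work that extends or corrects these calculations.

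Here we prove three results. Theorem 1 gives the spectrum for every profile, mass and dimension, to all orders in the momenta, and with it a necessary and sufficient condition for finiteness. Theorem 2 proves finiteness in two dimensions with no symmetry. Theorem 3 proves divergence in higher dimensions at every compact Killing horizon with $\kappa>0$. By known rigidity theorems, this covers all non-degenerate compact Cauchy horizons in vacuum.

Several ingredients are known. Conformal methods for two-dimensional time machines appear in [4,7]. The Planck factor occurs in exactly soluble expanding universes [8,9]. Bessel approximations at large angular momentum have been used at the Reissner–Nordström Cauchy horizon [10,11]. We also use Parker's adiabatic expansion [12], Olver's uniform Bessel expansion [13], Glaeser's inequality [14], and the hyperbolic geometry of squeezed states. To our knowledge the three theorems are new.

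Units are such that $\hbar=c=1$, and the signature is $(+,-,\dots,-)$.

## 2. Model of Spacetime

We consider three classes of spacetimes, of dimension $d$.

**(I) Sushkov's metric with transverse directions.** Let $(\Sigma,h)$ be a closed Riemannian manifold of dimension $D=d-2$. Let $\theta=d\xi+\mathcal A$ be a connection on a circle bundle over $\Sigma$, with $\xi$ of period $L$. We take

$$ds^2=d\eta^2+2a(\eta)\,d\eta\,\theta-f(\eta)\,\theta^2-r(\eta)^2h,\qquad f=1-a^2. \tag{1}$$

For $d=2$ this is the metric of [5,6]. We suppose that $|a|<1$ for $\eta<\eta_*\le\infty$, and that $a(\eta_*)=1$ if $\eta_*$ is finite. In that case the circles on $\eta=\eta_*$ are closed null geodesics.

The functions $a$ and $r$ are smooth, up to and including a finite $\eta_*$, and $r$ lies between two positive constants. As $\eta\to-\infty$ we require $a\to0$ and $r\to1$. All derivatives of $f$ and $r$ are to decay exponentially as $|\eta|\to\infty$. No monotonicity or analyticity is assumed.

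The surface gravity is $\kappa=-\frac12f'(\eta_*)\ge0$, and we put $\kappa=0$ if $\eta_*=\infty$. With $dt=d\eta/f$ and $d\chi=d\xi-a\,dt$,

$$ds^2=f\,[dt^2-(d\chi+\mathcal A)^2]-r^2h, \tag{2}$$

and $t$ runs over the whole real line.

The profile of [5,6] is $a^2=\frac12a_0^2(1+\tanh\gamma\eta)$. It has $\kappa=0$ for $a_0\le1$, and $\kappa=\gamma(1-a_0^{-2})$ for $a_0>1$. Misner space and Taub–NUT space also have the form (1) near their horizons.

**(II) Two dimensions without symmetry.** Take any smooth time-oriented metric on $(-\infty,\eta_*]\times S^1$, with $\eta_*$ finite and $\eta$ increasing to the future. Suppose that the circles $\eta=\text{const}$ are spacelike for $\eta<\eta_*$ and that the last circle $\mathcal H$ is null.

One circuit of $\mathcal H$ changes an affine parameter by an affine map. Hence $\mathcal H$ has a future-directed parameter $u_-$ of period $L$, unique up to translation, whose tangent satisfies $\nabla_KK=-\kappa K$ with $\kappa$ constant. One family of null lines crosses $\mathcal H$, and we extend $u_-$ to be constant along these lines.

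The other family winds towards $\mathcal H$. Label its lines by a coordinate $x\ge0$ on the line $u_-=0$, with $x=0$ on $\mathcal H$. For small $x$ and $0\le u_-\le L$,

$$ds^2=-e^{\Theta(x,u_-)}dx\,du_- ,\tag{3}$$

with $\Theta$ smooth. After one turn the line $x$ returns at $T(x)$, and $T(x)<x$ for $x>0$ because $\eta$ increases along it. Since $\partial\Theta/\partial u_-=-\kappa$ on $\mathcal H$, we have $T'(0)=e^{-\kappa L}$. Thus $\kappa\ge0$.

We use the theorem of Szekeres and Kopell [15]: *a smooth contraction of a half-line that fixes only the endpoint is the time-$L$ map of a unique $C^1$ vector field, and this field is smooth away from the endpoint.* Write the field for $T$ as $-X(x)\partial_x$, so that $X>0$ for $x>0$ and $X'(0)=\kappa$.

Put $u_+=-\int dx/X$. Then $u_+\circ T=u_++L$. With $t=\frac12(u_-+u_+)$ and $\chi=\frac12(u_--u_+)$, the region near the horizon becomes a half-cylinder,

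$$ds^2=\Omega^2(dt^2-d\chi^2),\qquad \chi\equiv\chi+L,\qquad \Omega^2=Xe^{\Theta}. \tag{4}$$

For the metric (1) these are the coordinates of (2), by the uniqueness of $X$.

If $\kappa>0$, then $\Omega^2\le Ce^{-\kappa t}$. For any $\kappa$, the function $X$ changes by a bounded factor in one turn, since $d\log X/du_+=-X'$. Therefore $\int^\infty\sup_\chi\Omega^2\,dt\le C\int dx<\infty$.

**(III) Compact Killing horizons.** Let $d\ge3$, and let $\mathcal H$ be a smooth, compact, connected future Cauchy horizon. Suppose there is a Killing field $K$ on its past side, smooth up to $\mathcal H$ and tangent to the generators. We take $K$ future directed on $\mathcal H$ and require $\nabla_KK=-\kappa K$ there, with constant $\kappa>0$.

In vacuum these hypotheses hold whenever the horizon is non-degenerate, meaning that one generator is incomplete. Indeed, a compact vacuum Cauchy horizon is smooth and totally geodesic [16]. If one generator is incomplete, its surface gravity can be normalized to a nonzero constant [17]. The normalized generator then extends to a Killing field that is spacelike just inside the globally hyperbolic region [18], and this gives $\kappa>0$. The generators need not be closed.

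Put $x=-g(K,K)/2\kappa$. Killing's equation gives $\nabla x=-K$ on $\mathcal H$, so $x$ is a $K$-invariant defining function, positive on the past side. On $\mathcal H$ we also have

$$\nabla\, g(\nabla x,\nabla x)=2\nabla_KK=2\kappa\nabla x.$$

Hence $g(\nabla x,\nabla x)=2\kappa xe^{2\psi}$, where $\psi$ is smooth, invariant and zero on $\mathcal H$.

Let $\hat g=e^{2\psi}g$. The vector field $(\hat\nabla x+K)/2\kappa x$ is smooth up to $\mathcal H$, commutes with $K$, and gives $1$ when applied to $x$. We take it as $\partial_x$ on a collar $[0,x_0]\times\mathcal H$. Then

$$\hat g^{-1}=\frac{\partial_t\otimes\partial_t-K\otimes K}{2\kappa x}-\Gamma_x,\qquad \partial_t=-\hat\nabla x=K-2\kappa x\,\partial_x, \tag{5}$$

where $x\propto e^{-2\kappa t}$. Here $\Gamma_x$ is a family of invariant symmetric tensors on $\mathcal H$, smooth up to $x=0$.

A nonzero covector on $\mathcal H$ that annihilates $K$ is orthogonal to the null covector $dx$, so it is spacelike. Thus $\Gamma_0$ is positive on such covectors. After shrinking the collar, $\Gamma_x+C_0K\otimes K$ is positive definite for a large constant $C_0$.

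## 3. Particle Creation

Let $\phi$ be a real field obeying $(\Box+m^2)\phi=0$, with $m\ge0$. An out-mode is a solution of unit Klein–Gordon norm with positive frequency in $t$ as $t\to\infty$. Its occupation number is $\langle\hat b^\dagger\hat b\rangle$, where $\hat b$ is the Klein–Gordon product of the mode with $\phi$.

Modes with zero momentum along the generators have no frequency at the horizon. As in [5,6], they are not counted. The antiperiodic field of [5] has no such modes.

We use the following standard facts about Hadamard states, which also hold with a smooth potential [19]:

- The two-point functions of two Hadamard states differ by a smooth kernel.
- A state that is Hadamard near one Cauchy surface is Hadamard everywhere.
- The ground state of an ultrastatic equation with compact sections and strictly positive spatial operator is Hadamard.
- The Hadamard condition is preserved by conformal rescaling.

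Below, $C$ denotes constants that do not depend on the mode.

**Case (I).** Let $k=k_n=2\pi n/L$ with $n\ne0$. Let $Y_{nj}$ be the eigenfunctions of $-(\nabla-ik\mathcal A)^2$ on $\Sigma$, with eigenvalues $\lambda=\lambda_{nj}\ge0$. Put $\mu^2=1+\lambda$ and $\Lambda=|k|+\mu$. Substituting $\phi=r^{-D/2}v(t)e^{ik\chi}Y_{nj}$ gives

$$\ddot v+Qv=0,\qquad Q=\omega^2=k^2+f\,(\lambda r^{-2}+U),\qquad U=m^2-r^{-D/2}\big(f\,(r^{D/2})'\big)'. \tag{6}$$

Dots denote $d/dt$ and primes $d/d\eta$.

For $d=2$ and $m=0$ we have $Q=k^2$, so **the in-vacuum produces no particles, whatever the profile**. In terms of $\hat v=\sqrt f\,v$, Eq. (6) then reads

$$\hat v''+\frac{k^2+a'^2+aa''f}{f^2}\,\hat v=0, \tag{7}$$

with exact solutions $\sqrt f\exp(\mp i|k|\int d\eta/f)$. References [5,6] delete the last two terms of the numerator. These terms are small compared with $k^2$, but they cancel exactly the exponentially small reflection of the truncated equation. The spectra found there therefore do not describe the field.

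**Theorem 1.** *In the spacetime (1), for the in-vacuum and for every Hadamard state, and for every $M$,*

$$N_{nj}=\frac1{e^{2\pi|k_n|/\kappa}-1}+O(\Lambda^{-M}), \tag{8}$$

*where the first term is zero if $\kappa=0$. The total number $\sum N_{nj}$ is finite if and only if $d=2$ or $\kappa=0$.*

We first set up the comparison of vacua. A solution of positive norm is described by $p=i\dot v/v$, which has $\mathrm{Re}\,p>0$ and solves

$$R[p]\equiv p^2+i\dot p-Q=0. \tag{9}$$

Give this half-plane the hyperbolic metric $|dp|/\mathrm{Re}\,p$. A normalized solution has $|v|^2=1/(2\,\mathrm{Re}\,p)$. The Bogoliubov coefficient $\beta$ between two such solutions is their Wronskian, so

$$|\beta|^2=\frac{|p_1-p_2|^2}{4\,\mathrm{Re}\,p_1\,\mathrm{Re}\,p_2}=\sinh^2\tfrac12\,\mathrm{dist}(p_1,p_2). \tag{10}$$

**Lemma 1.** *If $p$ solves (9) and $\tilde p$ is any $C^1$ curve in the half-plane, then between two times $\mathrm{dist}(p,\tilde p)$ changes by at most*

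$$\int\frac{|R[\tilde p]|}{\mathrm{Re}\,\tilde p}\,dt. \tag{11}$$

*Proof.* The flow of (9) acts on $\dot v/v$ by real Möbius maps of unit determinant, so it is an isometry. Pull both curves back to a fixed time with this flow. Then $p$ becomes a point, and $\tilde p$ becomes a curve of speed $|R[\tilde p]|/\mathrm{Re}\,\tilde p$. The triangle inequality gives the claim. ∎

For $\tilde p=\omega$ the integrand is $|\dot\omega|/\omega$. It is integrable near $t=\pm\infty$, because $Q$ has bounded variation and positive limits. Hence there are unique solutions $p_{\rm in}$ and $p_{\rm out}$ that approach $\omega$ at $t=-\infty$ and $t=+\infty$ respectively. In the in-vacuum, $N_{nj}$ is (10) for this pair. In particular each $N_{nj}$ is finite, and we may disregard finitely many modes.

**Lemma 2.** *Let $y_j=Q^{-1-j/2}\,d^jQ/dt^j$ and $\epsilon=\max_{1\le j\le M+1}|y_j|^{1/j}$. There is a universal polynomial $P$ such that, wherever $\epsilon$ is below a constant depending only on $M$, the function $p_M=\omega P(y_1,\dots,y_M)$ satisfies*

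$$\mathrm{dist}(p_M,\omega)\le C\epsilon,\qquad \frac{|R[p_M]|}{\mathrm{Re}\,p_M}\le C\omega\,\epsilon^{M+1}. \tag{12}$$

*Proof.* Give $y_j$ weight $j$. Since $\omega^{-1}\dot y_j=y_{j+1}-(1+j/2)y_1y_j$, the operator $\omega^{-1}d/dt$ raises weight by one. Put $P_0=1$ and

$$2P_{j+1}=-\sum_{l=1}^{j}P_lP_{j+1-l}-i\big(\omega^{-1}\dot P_j+\tfrac12y_1P_j\big).$$

Then $P_j$ is homogeneous of weight $j$. For $P=\sum_{j\le M}P_j$, all terms of weight at most $M$ cancel in $R[p_M]/\omega^2$. A monomial of weight $J$ is bounded by $\epsilon^J$, and (12) follows. ∎

*Proof of Theorem 1.* Steps 1–3 treat the in-vacuum.

Except for finitely many modes, $\omega^2\ge C^{-1}(k^2+\mu^2f)$. Indeed, either $\mu$ is large and $\lambda r^{-2}$ dominates $U$, or $\mu$ is bounded and $k^2$ dominates. Put $G_0=(\lambda r^{-2}+U)/\mu^2$ and $G_{j+1}=(fG_j)'$. For $1\le j\le M+1$ and some $\gamma>0$,

$$y_j=\frac{\mu^2f\,G_j}{\omega^{2+j}},\qquad |G_j|\le Ce^{-\gamma|\eta|}. \tag{13}$$

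*Step 1: $\kappa=0$.* Let $B>0$ bound $|f''|$. If $\eta_*$ is finite, then $f'(\eta_*)=0$ gives $|f'(\eta)|\le B(\eta_*-\eta)$. So the point $\eta-f'/B$ always lies in the region where $f\ge0$, and Taylor's formula gives

$$0\le f(\eta-f'/B)\le f-f'^2/2B.$$

This is Glaeser's inequality $|f'|\le C\sqrt f$.

Each monomial of $G_j$ contains $j$ factors of $f$ and $j$ derivatives in all. Suppose that $n_0$ of these factors are undifferentiated, $n_1$ are differentiated once, and $n_2$ more than once. Then $n_0+n_1+n_2=j$ and $n_1+2n_2\le j$, so $2n_0+n_1\ge j$. It follows that $|G_j|\le Cf^{j/2}$. Together with (13) this gives

$$\epsilon\le \frac{C\sqrt f}{\omega}\le\frac C\Lambda,\qquad \epsilon\le Ce^{-\gamma|\eta|/(M+1)}.$$

Thus $\epsilon\to0$ at both ends, and $p_M$ approaches $p_{\rm in}$ in the past and $p_{\rm out}$ in the future. For $M\ge2$ the two lemmas give

$$\mathrm{dist}(p_{\rm in},p_{\rm out})\le C\int\omega\epsilon^{M+1}\frac{d\eta}f\le C\int\frac{\epsilon^{M-1}}{\omega}\,d\eta\le C\Lambda^{2-M}.$$

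Since $M$ is arbitrary, (8) follows.

*Step 2: $\kappa>0$ and $|k|\ge\mu^{1/4}$.* Since $\mu^2f/\omega^2\le C$, Eq. (13) gives

$$\epsilon^{M+1}\le C\mu^2f\,e^{-\gamma|\eta|}\,\omega^{-M-3}.$$

Again $\epsilon$ is uniformly small and vanishes at both ends. Therefore

$$\mathrm{dist}(p_{\rm in},p_{\rm out})\le C\mu^2|k|^{-M-2}\le C|k|^{6-M}.$$

In this range $\Lambda\le C|k|^4$. So $N_{nj}$ and the Planck term both decay faster than every power of $\Lambda$.

*Step 3: $\kappa>0$ and $|k|\le\mu^{1/4}$.* Put

$$z=\int_\eta^{\eta_*}\frac{d\eta}{r\sqrt f},\qquad\sigma=\frac{\sqrt f}{r},\qquad w=\sqrt\sigma\,v,\qquad \nu=\frac{|k|}\kappa,\qquad c=\nu^2+\frac14.$$

In this step primes denote $d/dz$. The function $z^2$ is a smooth coordinate at the horizon, and $\sigma$ is smooth and odd in $z$, with $\sigma=\kappa z+O(z^3)$. Equation (6) becomes

$$w''+\Big(\mu^2+\frac c{z^2}+W\Big)w=0,\qquad W=W_0+\nu^2W_1, \tag{14}$$

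where

$$W_0=r^2U-1-\frac{(\sqrt\sigma)''}{\sqrt\sigma}-\frac1{4z^2},\qquad W_1=\frac{\kappa^2}{\sigma^2}-\frac1{z^2}.$$

Both functions are smooth, even and independent of the mode.

The new Riccati variable $-iw'/w=p/\sigma-i\sigma'/2\sigma$ is an isometric image of $p$, and the lemmas apply with $-z$ as time. The out-vacuum is characterized by $zw'/w\to\frac12+i\nu$ as $z\to0$.

We first cut $W$ off smoothly, leaving it unchanged for $z\le2$ and setting it to zero for $z\ge3$. Both the original and the modified equation have $\epsilon\le C/\mu z$ on $z\ge1$, and they have the same $p_M$ at $z=1$. By the lemmas, their in-vacua at $z=1$ are within $C\mu^{-M}$ of each other. Their out-vacua coincide there. It is therefore enough to treat the modified equation.

Let $b$ be the multiple of $\sqrt z\,J_{i\nu}(\mu z)$ with $\mathrm{Im}\,\bar bb'=\frac12$. It solves (14) with $W=0$, and it satisfies the out condition. The large-argument expansion of the Bessel function gives

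$$b\sim\frac{\alpha e^{i\mu z}+\beta e^{-i\mu z}}{\sqrt{2\mu}},\qquad|\alpha|^2-|\beta|^2=1,\qquad|\beta/\alpha|=e^{-\pi\nu}. \tag{15}$$

For $y=b/\sqrt z$, the quantity $|y|^2+|zy'|^2/(\nu^2+\mu^2z^2)$ is non-increasing in $z$ and starts at $1/\nu$. Since $\nu$ is bounded below,

$$|b|\le C\sqrt z,\qquad|b'|\le C\mu(1+z)/\sqrt z.$$

Following Olver, set $A_0=1$, $B_{-1}=0$ and

$$2B_j'=A_j''+WA_j-\frac{2c}z\Big(\frac{B_{j-1}}z\Big)',\qquad 2A_{j+1}'=-B_j''-WB_j, \tag{16}$$

with $B_j(0)=A_{j+1}(0)=0$. Induction shows the following:

- $A_j$ is real, smooth and even, and $B_j$ is real, smooth and odd.
- They are polynomials in $\nu^2$, of degrees at most $2j$ and $2j+1$ respectively.
- For $z\ge3$ they are polynomials in $1/z$, and $B_j'=O(z^{-3})$.

Put

$$A=\sum_{j\le M}A_j\mu^{-2j},\qquad B=\sum_{j<M}B_j\mu^{-2j-2},\qquad \tilde w=Ab+Bb'.$$

Substituting and using (16) gives

$$F\equiv\tilde w''+(\mu^2+c/z^2+W)\tilde w=2\mu^{-2M}B_M'\,b. \tag{17}$$

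Since $\nu^2\le C\mu^{1/2}$, we have

$$|A|\le C,\qquad|B|\le C\mu^{-3/2}\min(z,1),\qquad|B_M'|\le C\mu^{M+1/2}(1+z)^{-3}.$$

Hence $|\tilde w|\le C\sqrt z$ and $\int_0^\infty|F\tilde w|\,dz\le C\mu^{1/2-M}$.

Write $\zeta=\frac12+i\nu$, so that $\zeta^2=\zeta-c$. As $z\to0$,

$$\tilde w/b\to1+\zeta B'(0),\qquad z\tilde w'/b\to\zeta\,(1+\zeta B'(0)).$$

Thus $\tilde w$ satisfies the out condition, and $\mathrm{Im}\,\bar{\tilde w}\tilde w'$ starts close to $\frac12$. Its derivative is $\mathrm{Im}\,\bar{\tilde w}F$, so it stays above $\frac14$ for large $\mu$. For $\tilde p=-i\tilde w'/\tilde w$ we then have $|R[\tilde p]|/\mathrm{Re}\,\tilde p\le4|F\tilde w|$. Lemma 1 gives $\mathrm{dist}(\tilde p,p_{\rm out})\le C\mu^{1/2-M}$ for all $z$.

As $z\to\infty$, $A$ and $B$ tend to real constants. The two amplitudes in (15) are multiplied by $A\pm i\mu B$, and these factors have equal moduli. So $|\tilde p-\mu|/|\tilde p+\mu|\to e^{-\pi\nu}$, while $p_{\rm in}\to\mu$. Therefore

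$$\mathrm{dist}(p_{\rm in},p_{\rm out})=2\,\mathrm{artanh}\,e^{-\pi\nu}+O(\mu^{1/2-M}).$$

Inserting this in (10) gives (8).

*Step 4: Hadamard states.* Fix $\eta_1<\eta_2<\eta_*$. Change $a$, $r$ and $m$ smoothly for $\eta<\eta_1$, so that $a=0$ and $r=m=1$ for $\eta<\eta_1-1$. The out-modes for $\eta>\eta_1$ do not change. Steps 1–3 apply to the new in-vacuum, since they use only the boundedness of $U$, the decay of its derivatives and the positive limits of $Q$. This in-vacuum is Hadamard, so any given Hadamard state differs from it by a smooth kernel.

At $\eta_2$ we have $\mathrm{dist}(p_{\rm in},\omega)\le C$, by Lemma 1 on the interval $[\eta_1-1,\eta_2]$. Steps 1–3 give $\mathrm{dist}(p_{\rm in},p_{\rm out})\le C$. The Cauchy data of the out-mode at $\eta_2$ are therefore $e^{ik\xi}Y_{nj}$ times numbers of size $O(\Lambda)$.

The functions $e^{ik\xi}Y_{nj}$ are eigenfunctions of an elliptic operator on a compact manifold, with eigenvalues $k^2+\lambda$. The matrix elements of a smooth kernel between them decay faster than every power of $\Lambda$. This proves (8) for the given state. Only the metric for $\eta>\eta_1$ has entered, so the result also covers Taub–NUT space and Misner space with compact transverse sections.

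The number of modes below $\Lambda$ grows polynomially, so the remainders in (8) are summable. The Planck terms are summable if $\kappa=0$, and also if $d=2$, where there is one mode for each $n$. Otherwise each $n$ has infinitely many $j$, and the sum diverges. ∎

The divergence has a definite rate. For $d\ge3$ and $\kappa>0$,

$$\sum_{\lambda_{nj}\le\ell^2}N_{nj}\sim C_D\,\mathrm{Vol}(\Sigma)\,\ell^{D}\sum_{n\ne0}\frac1{e^{2\pi|k_n|/\kappa}-1}\qquad(\ell\to\infty), \tag{18}$$

where $C_D$ is Weyl's constant, with $C_2=1/4\pi$. This follows from (8) and Weyl's law at each $n$. Dominated convergence applies because Neumann bracketing on finitely many charts bounds the number of eigenvalues below $\ell^2$ by $C(\ell+|k_n|)^D$.

The divergence also appears if, as in [5,6], the geometry stops just short of the horizon. Take $r=1$ and $\kappa>0$. After $\eta_*-\delta$, let $f$ decrease monotonically to a positive constant. By Lemma 1, the old and new out-vacua at $\eta_*-\delta$ both lie within $\log(\omega/|k|)\le C\mu^2\delta$ of $\omega$. So the modes with $n=1$ and $C\le\mu\le C^{-1}\delta^{-1/2}$ keep at least half their Planck occupation. The number created from the in-vacuum is then at least a positive multiple of $\delta^{-(d-2)/2}$.

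As a check, take $a=e^{\kappa\eta}$ and $r=1$. Then $f=\frac12(1-\tanh\kappa t)$, which is the soluble model of [9], and

$$N=\frac{\sinh^2[\pi(\omega_0-|k|)/2\kappa]}{\sinh(\pi\omega_0/\kappa)\,\sinh(\pi|k|/\kappa)},\qquad\omega_0^2=k^2+\lambda+m^2.$$

This vanishes when $\lambda=m=0$, and it agrees with (8) with an exponentially small remainder.

**Case (II).** The out-modes are those of the flat cylinder in (4). Thus they are asymptotic to $e^{-i|k|u_\pm}$.

**Theorem 2.** *In any spacetime of class (II), every Hadamard state contains finitely many out-particles if $m=0$ or $\kappa>0$. For the antiperiodic field this holds for all $m$ and $\kappa$.*

*Proof.* The field equation is $\ddot\phi-\partial_\chi^2\phi+V\phi=0$, with $V=m^2\Omega^2$. Multiply $V$ by a cutoff that vanishes for $t\le t_0$ and equals one for $t\ge t_0+1$. The given state on $t>t_0+1$ extends to a Hadamard state of the modified equation, with the same out-particles.

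Write

$$\sqrt L\,\phi=q_0+tq_1+\sum_{n\ne0}\frac{c_ne^{ik_n\chi-i|k_n|t}+\text{h.c.}}{\sqrt{2|k_n|}},$$

and use variation of constants. Let $Z$ be the sequence formed by $q_0$, $q_1$, the $c_n$ and the $c_n^\dagger$.

At $t_0$ the state is Hadamard for the massless flat cylinder. It therefore differs by a smooth kernel from the Fock vacuum of the $c_n$, combined with a Gaussian state of the zero mode. Consequently $\sum\langle c_n^\dagger c_n\rangle<\infty$, and

$$\langle(e\cdot Z)^\dagger(e\cdot Z)\rangle\le C\|e\|^2\qquad\text{for all } e\in\ell^2.$$

Let $V_n$ and $(V\phi)_n$ denote Fourier coefficients in $\chi$. The evolution equations are

$$\dot c_n=-\frac{ie^{i|k_n|t}(V\phi)_n}{\sqrt{2|k_n|}},\qquad\dot q_1=-(V\phi)_0,\qquad\dot q_0=t\,(V\phi)_0.$$

They have the form $\dot Z=G(t)Z$. By the Cauchy–Schwarz inequality in $n$, the Hilbert–Schmidt norm of $G$ satisfies

$$\|G\|_{\rm HS}^2\le C(1+|t|)^4\sum_{n,l}\frac{|V_l|^2}{(1+|n|)(1+|n-l|)}\le C(1+|t|)^4\sup_\chi|V|^2. \tag{19}$$

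The factor $(1+|t|)^4$ comes only from the zero mode, so it is absent for the antiperiodic field. By the bounds following (4), $\|G\|_{\rm HS}$ is integrable in each case of the theorem. The Dyson series then gives $Z(\infty)=(1+S)Z(t_0)$, with $S$ Hilbert–Schmidt. Applying the covariance bound to the rows of $S$, we find

$$\sum_n\langle c_n^\dagger c_n\rangle_{t=\infty}\le2\sum_n\langle c_n^\dagger c_n\rangle_{t_0}+C\|S\|_{\rm HS}^2<\infty.\qquad∎$$

**Case (III).** The field $\hat\phi=e^{-D\psi/2}\phi$ obeys a Klein–Gordon equation for $\hat g$ with a smooth invariant potential. Write the volume element of $\hat g$ as $\rho\,dx\,d\mathrm{vol}$, where $d\mathrm{vol}$ is an invariant measure on $\mathcal H$ and $\rho=1$ at $x=0$.

Put $v=\sqrt\rho\,\hat\phi$, and identify the slices along $\partial_t$. This differs from the identification along $\partial_x$ by the flow of $K$, which preserves all coefficients. Equation (5) then gives

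$$\ddot v-K^2v+2\kappa x\,P(x)v=0.$$

Here $P(x)$ is a real symmetric operator on $L^2(\mathcal H,d\mathrm{vol})$ that commutes with $K$ and has principal symbol $\Gamma_x$. It is smooth up to $x=0$, because the extra term $\rho^{-1/2}\partial_t^2\rho^{1/2}$ is divisible by $x$.

With $z=\sqrt{2x/\kappa}$ and $w=\sqrt{\kappa z}\,v$, the equation becomes

$$w''+\mathcal L(z)w=0,\qquad\mathcal L=P+\frac{\frac14-K^2/\kappa^2}{z^2}, \tag{20}$$

where primes again denote $d/dz$.

For a large constant $C_1$, the operator $\mathsf P=P-C_0K^2+C_1$ is elliptic and at least $1$. Choose an orthonormal basis of joint eigenfunctions,

$$\mathsf P(0)Y=\mu^2Y,\qquad KY=ikY.$$

For $k\ne0$, the out-mode belonging to $Y$ is the solution with $v\sim(2|k|)^{-1/2}e^{-i|k|t}Y$, up to a phase. It is constructed in the proof below.

**Theorem 3.** *In any spacetime of class (III), and in every Hadamard state,*

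$$N(Y)=\frac1{e^{2\pi|k|/\kappa}-1}+O(\mu^{-1/2}), \tag{21}$$

*uniformly for $k$ in compact subsets of $\mathbb R\setminus\{0\}$. The total number of particles is infinite. In particular, it is infinite at every non-degenerate compact Cauchy horizon of a vacuum spacetime with $d\ge3$.*

*Proof.* We first choose a reference state. Let $\varphi(z)$ be a cutoff equal to one near $z=0$ and to zero near the end $z_0$ of the collar. Replace $\mathcal L$ by $\varphi\mathcal L+(1-\varphi)\mathsf P(0)$. The result is a wave equation that is ultrastatic in the past, and its ground state there is Hadamard.

On the eigenspace $K=ik$, the modified equation reads

$$w''+\Big(\Pi(z)^2+\frac c{z^2}+V(z)\Big)w=0,\qquad\Pi^2=\varphi\,\mathsf P+(1-\varphi)\mathsf P(0). \tag{22}$$

Here $c=\nu^2+\frac14$ as before, and $V$ is a bounded scalar function. The powers $\Pi^s$ are pseudodifferential operators of order $s$, smooth in $z$ [20]. We write $\|\cdot\|_s$ for the Sobolev norms on $\mathcal H$.

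Suppose that $w$ solves (22) with a source $F$, and put

$$E^2=\|\Pi^sw'\|^2+\|\Pi^{s+1}w\|^2+cz^{-2}\|\Pi^sw\|^2.$$

The operators $(\Pi^s)'\Pi^{-s}$ are bounded, and $cz^{-2}$ decreases. Hence $(E^2)'\le CE^2+CE\|F\|_s$, and so

$$E(z)\le C\Big(E(z_1)+\int_{z_1}^z\|F\|_s\,dz\Big),\qquad 0<z_1\le z\le z_0. \tag{23}$$

The constant is independent of $z_1$.

Let $b$ be the function in (15). Inserting $bY$ in (22) leaves the source $(\Pi^2-\mu^2+V)\,bY$, which is $O(\sqrt z)$ in every Sobolev norm. Solve (22) with the data of $bY$ at $z=\delta$, and let $\delta\to0$. By (23) the solutions converge to the unique solution $w$ with $E[w-bY]\to0$ at the horizon. This is the out-mode. Evaluating Klein–Gordon products at the horizon shows that these modes are orthonormal.

Now take $s=-\frac12$ and $z_1=\mu^{-1/2}$. For $\nu$ in a compact subset of $(0,\infty)$ we have $|b|\le C\mu^{-1/2}$. Also $\Pi(z)^2-\Pi(0)^2$ is $z^2$ times a bounded family of second-order operators. Therefore

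$$E[w-bY](z_1)\le C\int_0^{z_1}\big(z^2\mu^{3/2}+\mu^{-1/2}\big)\mu^{-1/2}dz\le C\mu^{-1/2}.$$

For $z\ge z_1$ we compare $w$ with

$$\tilde w=(2\Pi)^{-1/2}(\psi_++\psi_-),\qquad\psi_\pm'=\pm i\Pi\psi_\pm,$$

where $\psi_+(z_1)=\alpha e^{i\mu z_1}Y$ and $\psi_-(z_1)=\beta e^{-i\mu z_1}Y$. The evolution of $\psi_\pm$ is unitary. It also satisfies $\|\psi_\pm\|_{-1}\le C/\mu$, as one sees by differentiating $\|\Pi^{-1}\psi_\pm\|^2$.

At $z_1$, the expansion (15) and its derivative have relative error $O(1/\mu z_1)$. Replacing $\Pi(z_1)$ by $\Pi(0)$ costs a relative error $O(z_1)$. Hence $E[bY-\tilde w](z_1)\le C\mu^{-1/2}$.

Next,

$$(\partial_z^2+\Pi^2)\,\Pi^{-1/2}\psi_\pm=\Big\{\pm i\big[(\Pi^{1/2})'+(\Pi^{-1/2})'\Pi\big]+(\Pi^{-1/2})''\Big\}\psi_\pm .$$

The principal symbols in the square bracket cancel, so the operator in braces has order $-\frac12$. Including the terms $c/z^2+V$, the source of $\tilde w$ in (22) satisfies $\|F\|_{-1/2}\le C/\mu z^2$. Its integral from $z_1$ is $O(\mu^{-1/2})$. By (23),

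$$E[w-\tilde w](z_0)\le C\mu^{-1/2}.$$

In the reference state, the occupation number is the squared norm of the negative-frequency part of $w$ at $z_0$. This is

$$\tfrac12\|\Pi^{1/2}w+i\Pi^{-1/2}w'\|^2=\|\psi_-\|^2+O(\mu^{-1/2})=|\beta|^2+O(\mu^{-1/2}).$$

By (15), $|\beta|^2=1/(e^{2\pi\nu}-1)$.

The given state agrees near the horizon with a Hadamard state of the modified equation, which differs from the reference state by a smooth kernel. This changes the number by at most

$$C\big(\|w\|_{-1/2}+\|w'\|_{-3/2}\big)^2=O(\mu^{-1}),$$

with the norms taken at $z_0$. This proves (21).

It remains to find infinitely many $Y$ with $k$ in a fixed compact set away from zero. The field $K$ preserves the Riemannian metric dual to $\Gamma_0+C_0K\otimes K$. As observed for Cauchy horizons in [21], the closure of its flow is therefore a torus $\mathbb T$. This torus acts effectively, and hence freely on a tube $\mathbb T\times\mathcal B$ around a principal orbit.

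A character of $\mathbb T$ times a test function on the ball $\mathcal B$ is an eigenfunction of $K$. If $\dim\mathbb T=1$, then $\dim\mathcal B=d-2\ge1$, so each frequency has infinite multiplicity. If $\dim\mathbb T\ge2$, the frequencies are dense in $\mathbb R$.

In either case there are infinitely many basis functions of the required kind. Along them $\mu\to\infty$, because $\mathsf P(0)$ has discrete spectrum. By (21) their occupation numbers are eventually bounded below by a positive constant, and the sum diverges. ∎

## 4. Conclusion

In the model (1), the surface gravity and the dimension alone decide whether particle production at a chronology horizon is finite. If $\kappa=0$, the evolution is adiabatic at high momentum all the way to the horizon. If $\kappa>0$, every mode of large transverse momentum acquires the same Planck occupation for given $k$. In two dimensions there are no transverse momenta, and the total converges. In higher dimensions it diverges according to (18).

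For the profile of [5,6] with transverse directions added, the total is thus finite for $a_0\le1$ and infinite for every $a_0>1$. The finiteness asserted in those papers is correct for their model, although their spectra are not. Theorem 2 shows that it does not depend on symmetry. Theorem 3 shows that it fails at every non-degenerate compact vacuum horizon in higher dimensions, whichever Hadamard state is chosen.

Some cases remain open. For $d\ge3$ we have treated degenerate horizons only within class (I). In two dimensions we have not treated a massive periodic field at a degenerate horizon without symmetry. Finally, the metric has been held fixed, so whether the created particles prevent the horizon from forming is a separate question of back-reaction.
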